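\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Exp}{\mathrm{Exp}}

\title{How Many Cascades Does It Take to Find Super-spreaders?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent Susceptible-Infected cascades run on an unknown $n$-vertex graph. A bounded number of vertices, the super-spreaders, have degree at least $n^\alpha$, and the others have degree at most $d=n^{o(1)}$. How many cascades are needed to identify the super-spreaders from infection times? For $\alpha>1/2$, a constant number is known to be enough. For $\alpha<1/2$, Mossel and Sridhar proved a lower bound of order $\log n/\log\log n$ and left estimation in general graphs open.

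We show that the answer for every $\alpha<1/2$ is $\Theta(d\log n)$, attained by a simple counting algorithm. At the critical exponent $\alpha=1/2$, the answer depends on the number of super-spreaders. For bounded $d$ it is $\Theta(\sqrt{\log n})$ if there is at most one, and $\Theta(\log n/\log\log n)$ if there may be two or more. For growing $d$ we determine the critical behavior up to powers of $\log d$. We also find the exact order for trees when $\alpha<1/2$.
\end{abstract}

\section{Introduction}

When an epidemic or a rumor passes through a population, it is much easier to record when each individual was reached than by whom. Mossel and Sridhar \cite{MS} asked how many such records are needed to locate the vertices of very large degree, which are natural targets for intervention. Their work and its sequel with Brandenberger \cite{BMS} show that $\sqrt n$ is a threshold: larger degrees can be found from a bounded number of cascades, and polynomially smaller ones cannot. This leaves the following question.
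\begin{center}
\emph{What is the cost of finding super-spreaders at and below the threshold?}
\end{center}

\subsection{Summary of contributions}

We work in the setting of \cite{MS}. At most $m$ vertices, which we call \emph{hubs}, have degree at least $n^\alpha$. The remaining, \emph{ordinary}, vertices have degree at most $d$. The table lists the number of cascades needed. We prove both the upper and the lower bound for each entry of the last column.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Regime & Earlier bounds & This paper\\
\hline
$\alpha<1/2$ & $\Omega(\log n/\log\log n)$ & $\Theta(d\log n)$\\
$\alpha=1/2$, $m=1$, $d$ bounded & none & $\Theta(\sqrt{\log n})$\\
$\alpha=1/2$, $m\ge2$, $d$ bounded & none & $\Theta(\log n/\log\log n)$\\
$\alpha<1/2$, trees, $m=1$ & $\Omega(\log n/\log\log n)$, $O(\log n)$ & $\Theta(\log n/\log\log_d n)$\\
$\alpha<1/2$, trees, $m\ge2$ & $\Omega(\log n/\log\log n)$, $O(\log n)$ & $\Theta(\log n)$\\
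\hline
\end{tabular}
\end{center}

The earlier lower bounds are from \cite{MS} and assume $d\ge\log^2n$. The earlier upper bounds are from \cite{ACKP}. The first row answers the question in \cite{MS} about general graphs. The last two rows settle the $\log\log n$ gap left there for trees.

\subsection{Related work}

Mossel and Sridhar \cite{MS} showed that $K>1/(\alpha-3/4)$ cascades are enough when $\alpha>3/4$, using the second derivative of the infection curve. Their lower bound hides the leaves of a hub among many other leaves, which leads to a sparse mixture problem. Our lower bounds start from the same idea.

Brandenberger, Mossel and Sridhar \cite{BMS} reached all $\alpha>1/2$, for well-separated hubs, by comparing the infection curve with a polynomial extrapolation of its past. The threshold of $1/(2\alpha-1)$ cascades in that regime is theirs. Section \ref{sec:jump} develops a version of their extrapolation method that applies to any subset of the vertices and lets the degree of the polynomial grow with $n$.

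The number of cascades needed to recover every edge was studied by Netrapalli and Sanghavi \cite{NS} and by Abrahao, Chierichetti, Kleinberg and Panconesi \cite{ACKP}. Those results give logarithmic bounds for bounded-degree graphs and for trees, but not for general graphs with hubs. Recent papers treat hubs in the SIS model \cite{SG} and planted dense subgraphs \cite{DMT}.

\subsection{Definitions and main results}

\paragraph{The model.} In a Susceptible-Infected cascade on $G=(V,E)$, one source is infected at time $0$. Each susceptible vertex is then infected at a rate equal to its number of infected neighbors. (We assume that the transmission rate is known and rescale it to $1$.) We write $\cI(t)$ for the infected set and $T(v)$ for the infection time of $v$. We observe all infection times $T_i(v)$ in $K$ independent cascades with arbitrary fixed sources, and put $\bT(v)=(T_1(v),\dots,T_K(v))$. The number of edges leaving $A\subseteq V$ is $\cut(A)$.

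\paragraph{The problem.} As in \cite{MS}, $\cG(n,m,d,D)$ is the class of connected $n$-vertex graphs in which at most $m$ vertices have degree at least $D$ and the others have degree at most $d$. Throughout,
\[
m\ge1\text{ and }\alpha\in(0,1)\text{ are fixed},\qquad D=n^\alpha,\qquad 3\le d=n^{o(1)},
\]
and $n$ is large. Estimators may depend on these parameters. ``With high probability'' (w.h.p.) means with probability $1-o(1)$, uniformly over the graph and the sources. We say that $K$ cascades \emph{suffice} if some estimator returns exactly the set of hubs w.h.p.

\begin{theorem}\label{thm:sub}
Let $\alpha<1/2$. Then $K\ge840m^2d\log n$ cascades suffice. Conversely, there is an absolute constant $c>0$ such that if $K\le c(1-2\alpha)^2d\log n$, then for some distribution on $\cG(n,1,d,D)$ and a fixed source, every estimator succeeds with probability $o(1)$.
\end{theorem}

\begin{theorem}\label{thm:crit}
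Let $\alpha=1/2$, and set
\[
K_*=\begin{cases} d+\sqrt{d\log n} & \text{if } m=1,\\ d+\log n/\log\log n&\text{if } m\ge2.\end{cases}
\]
There are $c,C>0$ depending only on $m$ such that $K\ge CK_*\log^5d$ cascades suffice and $K\le cK_*/\log d$ cascades do not.
\end{theorem}

\begin{theorem}\label{thm:tree}
Let $\alpha<1/2$, and suppose that $G$ is known to be a tree. Up to constants depending on $\alpha$, the number of cascades that is necessary and sufficient is $\log n/\log\log_dn$ if $m=1$, and $\log n$ if $m\ge2$.
\end{theorem}

The next statement completes the phase diagram. Its threshold is that of \cite{BMS}. We include it because our tools give a short proof that allows hubs to be adjacent and covers the case of equality.

\begin{theorem}\label{thm:super}
Let $\alpha>1/2$. A fixed number $K$ of cascades suffices if and only if $K>1/(2\alpha-1)$.
\end{theorem}

All of our estimators run in polynomial time.

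\subsection{Discussion and future work}

These results give the sample complexity of $\cG(n,m,d,D)$ up to constants, with one exception. When $\alpha=1/2$ and $d\to\infty$, our bounds differ by a factor of order $\log^6d$, which we have not removed. The best constant in Theorem \ref{thm:sub} is also open. Finally, our estimators use the transmission rate, which the algorithm of \cite{MS} does not need.

\section{Technical overview}\label{sec:overview}

This section defines the basic estimator and gives informal reasons for the rates.

\subsection{Estimation below the threshold}

When $D\ll\sqrt n$, a hub can be invisible in the infection curve. We therefore track individual pairs of vertices across cascades.

\begin{definition}
Fix $\delta>0$ and distinct vertices $u,v$. A cascade is a \emph{hit} for $(u,v)$ if $0<T(u)-T(v)\le\delta$, and a \emph{miss} if $T(u)<T(v)$. We call $u$ a \emph{$\delta$-follower} of $v$ if the $K$ cascades include no miss and at least $K\delta/2$ hits.
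\end{definition}

\begin{algo}[Counting followers]\label{alg:follow}
For each $v$, compute the set $U_v$ of its $\delta$-followers. Return $\{v:|U_v|\ge D/2\}$.
\end{algo}

A hub is infected before nearly all of its neighbors, so nearly all of them are followers. An ordinary vertex is infected at rate at most $d$. For $\delta$ a small multiple of $1/d$, it therefore cannot often arrive just before an unrelated vertex without sometimes arriving after it. Such a vertex is a follower with probability $e^{-\Omega(K/d)}$, which gives the rate $d\log n$.

\subsection{Estimation at the threshold}

Suppose that $d$ is bounded and $m=1$. Even for $K\ll\log n$, passing to the followers of the hub keeps its neighbors and shrinks the background by a factor $e^{-\Omega(K)}$. When $D=\sqrt n$, the infection curve of the followers in a fresh cascade then reveals the hub's infection time to within $e^{-\Omega(K)}$. An ordinary vertex matches this time in $K$ fresh cascades with probability $e^{-\Omega(K^2)}$. This gives the rate $\sqrt{\log n}$.

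A second hub can defeat the filter. Two hubs with many common neighbors are infected almost simultaneously, so the leaves of one look like leaves of the other. The smaller hub must then be recognized from this near-coincidence, which takes $\log n/\log\log n$ cascades.

\subsection{Lower bounds}

We use an expander to infect $\Theta(n)$ vertices within time $O(1/d)$ of one another. A leaf attached to one of them reveals only $O(1/d)$ information per cascade about which one it is. The leaves of a hub can thus be hidden for order $d\log n$ cascades.

\section{Preliminaries: Infection times and followers}

We use the first passage representation of the cascade (see \cite{MS}). Give the edges independent $\Exp(1)$ weights, and let $\rho$ be the weighted distance. Then $T(v)$ is the $\rho$-distance from the source to $v$. Our first lemma is a degree-dependent form of an estimate in \cite{MS}.

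\begin{lemma}\label{lem:early}
If $K=n^{o(1)}$, then w.h.p., for every hub $v$, all but $o(\deg v)$ neighbors of $v$ are infected after $v$ in all $K$ cascades.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt{d\deg v}\,\rceil$. The period in which $v$ is susceptible and has at least $k$ infected neighbors has expected length at most $1/k$. During it, ordinary neighbors of $v$ are infected at total rate at most $d\deg v$. The expected number of neighbors that precede $v$ is thus at most $k+d\deg(v)/k+m\le n^{-\alpha/2+o(1)}\deg v$. Sum over the cascades and apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:ordinary}
Let $v$ be ordinary, $u\ne v$ and $\delta>0$. Then
\begin{align}
\p(|T(u)-T(v)|\le\delta)&\le3d\delta,\label{eq:close}\\
\p(\mathrm{hit})&\le(e^{d\delta}-1)\p(\mathrm{miss})+\p(\rho(u,v)\le\delta).\label{eq:hit}
\end{align}
If $G$ is a tree, \eqref{eq:hit} holds with $e^\delta$ in place of $e^{d\delta}$.
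\end{lemma}

\begin{proof}
Considering the edges at $v$ gives $\p(\rho(u,v)\le\delta)\le d\delta$. This settles the case where $v$ is the source. Otherwise, let $T'\in[0,\infty]^{V\setminus\{v\}}$ be the infection times in $G-v$. Then
\[
T(u)=\min\{T'(u),\,T(v)+\rho(u,v)\},\qquad
\p(T(v)>t\mid T')=\exp\Big(-\sum_{w\sim v}(t-T'(w))_+\Big).
\]
Given $T'$, the hazard rate of $T(v)$ is at most $d$, and hence so is its density. This proves \eqref{eq:close}. It also gives $\p(t-\delta\le T(v)<t\mid T')\le(e^{d\delta}-1)\p(T(v)>t\mid T')$. Taking $t=T'(u)$, when this is finite, proves \eqref{eq:hit}. In a tree, only one neighbor $w$ of $v$ has $T'(w)<\infty$, so the hazard rate is at most $1$.
\end{proof}

Let $\eta_i(u,v)=\p(\mathrm{hit})-\p(\mathrm{miss})$ in cascade $i$, and let $U_v$ be the set of $\delta$-followers of $v$.

\begin{lemma}\label{lem:follow}
Suppose that $\delta\le1/10$, $K=n^{o(1)}$ and $K\delta\to\infty$.
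\begin{enumerate}
\item[(a)] W.h.p., for every hub $v$, the set $U_v$ contains $(1-o(1))\deg v$ neighbors of $v$.
\item[(b)] For any $u\neq v$, if $\sum_i\eta_i(u,v)\le K\delta/5$, then $\p(u\in U_v)\le e^{-K\delta/7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a neighbor $u$ has no miss, then every cascade in which the edge $uv$ has weight at most $\delta$ is a hit. The number of cascades with such a weight is $\mathrm{Bin}(K,1-e^{-\delta})$, which exceeds $K\delta/2$ w.h.p. Now use Markov's inequality and Lemma \ref{lem:early}.

(b) The product $\prod_i(1+\one(\mathrm{hit}_i)-\one(\mathrm{miss}_i))$ is nonnegative and has mean at most $e^{K\delta/5}$. It is at least $2^{K\delta/2}$ when $u\in U_v$. Since $\frac12\log2-\frac15>\frac17$, Markov's inequality finishes the proof.
\end{proof}

\section{Analysis of Algorithm \ref{alg:follow}: The upper bound in Theorem \ref{thm:sub}}\label{sec:alg1}

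Extra cascades can be discarded, so take $\delta=1/(40m^2d)$ and $K=\lceil21\delta^{-1}\log n\rceil$. By Lemma \ref{lem:follow}(a), every hub is returned w.h.p.

Let $u,v$ be distinct ordinary vertices. By \eqref{eq:hit}, $\eta_i(u,v)\le\p(\rho(u,v)\le\delta)$. A given path with $k$ edges has weight at most $\delta$ with probability at most $\delta^k$. We treat paths from $v$ to $u$ according to whether they meet a hub.

If a path meets a hub, its segment up to the first hub and its segment from the last hub are edge-disjoint. For each of them there are at most $md^{k-1}$ choices with $k$ edges. The probability that some such path has weight at most $\delta$ is therefore at most
\[
\Big(\sum_{k\ge1}md^{k-1}\delta^k\Big)^2\le4m^2\delta^2\le\delta/10 .
\]
Let $\pi(u)$ be the probability that some hub-free path from $v$ to $u$ has weight at most $\delta$. Then $\sum_u\pi(u)\le\sum_{k\ge1}(d\delta)^k\le1$, so $\pi(u)>\delta/10$ for at most $10/\delta$ vertices $u$.

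Thus, for each ordinary $v$, all but $10/\delta+m$ vertices $u$ satisfy $\eta_i(u,v)\le\delta/5$ for every $i$. By Lemma \ref{lem:follow}(b), each of these belongs to $U_v$ with probability at most $n^{-3}$. So w.h.p.\ every ordinary $v$ has $|U_v|\le10/\delta+m<D/2$. \qed

\paragraph{Trees.} If $G$ is a tree, take $\delta=1/10$ instead. For ordinary $v$ and any non-neighbor $u$, Lemma \ref{lem:ordinary} gives $\eta_i(u,v)\le\delta^2\le\delta/5$. Hence $K=\lceil210\log n\rceil$ cascades suffice. This is the upper bound in Theorem \ref{thm:tree} for $m\ge2$, whose order was known from \cite{ACKP}.

\section{Concentration of the jump statistic}\label{sec:jump}

Fix an integer $1\le r\le n$ and a scale $1/n\le h\le1/(100d)$, and put $\delta=h/(2r^2)$. With $P_k$ the Legendre polynomials, let
\[
Q(s)=\sum_{k<r}\frac{2k+1}{h}P_k\Big(1+\frac{2s}h\Big)\int_0^\delta P_k\Big(1+\frac{2y}h\Big)dy,
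\qquad \kappa=\one_{(0,\delta]}-Q\,\one_{[-h,0]}.
\]
By orthogonality, $\int\kappa p=0$ for every polynomial $p$ of degree less than $r$. We have $|P_k|\le1$ on $[-1,1]$, and $0\le P_k(1+2y)=\sum_j\binom kj\binom{k+j}jy^j\le e^{k(k+1)y}$ for $y\ge0$. Hence $|Q|\le\frac12e^{1/2}<1$ on $[-h,0]$, so $|\kappa|\le1$. As $Q$ has at most $r$ monotone pieces, the total variation of $\kappa$ satisfies $\|\kappa\|_{\rm BV}\le6r$. For $U\subseteq V$, define
\[
\Phi(U,t)=\sum_{u\in U}\kappa(T(u)-t),\qquad
\tau(U)=r\big(1+\sqrt{dh|U|}\big)\log^2n+(4dh)^{r+1}|U|.
\]
Thus $\Phi$ is the number of infections in $U$ just after $t$, minus a prediction made from the past.

\begin{lemma}\label{lem:jump}
Fix $U\subseteq V$. With probability at least $1-n^{-3}$, at every infection time $t$,
\[
\Big|\Phi(U,t)-\sum_{z\text{ hub}}J_z(t)\Big|\le\tau(U),
\]
where the terms $J_z(t)$ have the following properties.
\begin{enumerate}
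\item[(i)] $J_z(t)=0$ unless $T(z)-t\in[-h,\delta]$.
\item[(ii)] $|J_z(t)|\le12h\,\omega_z$, where $\omega_z=\min\{\deg z,2|U|\}$.
\item[(iii)] Suppose that $x=t+\delta-T(z)\in[0,\delta]$, and that at least half of the neighbors of $z$ are ordinary vertices of $U$ infected after $z$. Then $J_z(t)\ge x\deg(z)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the hubs from $U$, at the cost of an error of at most $m$.

\emph{Step 1: Iterating the generator.} For $A\subseteq V$, let $\chi_A(\cI)=\one(A\cap\cI=\emptyset)$. Let $\cL$ be the part of the generator that infects ordinary vertices. Then
\begin{equation}\label{eq:dual}
\cL\chi_A=\sum_{u\in A\text{ ordinary}}\ \sum_{w\sim u}(\chi_{A\cup\{w\}}-\chi_A),
\end{equation}
which is the usual duality relation for such processes \cite{Lig}. For $\psi=\sum_Ac_A\chi_A$, put $\|\psi\|=\sum_A|c_A|$ and $\|\psi\|_w=\sum_{A\ni w}|c_A|$. Infecting $w$ changes $\psi$ by at most $\|\psi\|_w$.

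Let $\psi_0=\sum_{u\in U}\chi_{\{u\}}$ and $\psi_j=\cL^j\psi_0$. Only sets of size at most $j$ occur in $\psi_{j-1}$, so \eqref{eq:dual} gives
\[
\|\psi_j\|\le2jd\|\psi_{j-1}\|,\qquad
\|\psi_j\|_w\le2jd\|\psi_{j-1}\|_w+\sum_{u\sim w,\ u\text{ ordinary}}\|\psi_{j-1}\|_u .
\]
Put $B_j=j!(3d)^j$. By induction, for ordinary $w$ and hubs $z$,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|\psi_j\|\le j!(2d)^j|U|,\qquad \sum_{u\in V}\|\psi_j\|_u\le(j+1)\|\psi_j\|\le2B_j|U|,\\
\|\psi_j\|_w\le B_j,\qquad \|\psi_j\|_z\le\omega_zB_j/d .
\end{gathered}
\end{equation}

\emph{Step 2: Expansion.} Let $X^j_s=\psi_j(\cI(s))$, with $\cI(s)=\emptyset$ for $s<0$. Note that $\psi_j(\emptyset)=0$ for $j\geq1$. Apart from its jumps $\Delta^j_z$ at the infection times of the hubs and the source, $X^j$ satisfies $dX^j_s=X^{j+1}_sds+dM^j_s$. Here $M^j$ is the martingale of compensated jumps at ordinary vertices, and it vanishes for $s\le0$.

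Let $\kappa_0=\kappa$ and $\kappa_{j+1}(s)=\int_s^\infty\kappa_j$. Since $\kappa$ has $r$ vanishing moments, $\kappa_0,\dots,\kappa_r$ are supported on $[-h,\delta]$. There $|\kappa_j(s)|\le(\delta-s)^j/j!\le(2h)^j/j!$. For $j\ge1$ we also have $\|\kappa_j\|_{\rm BV}\le(2h)^j/j!$, and $\kappa_j(s)=(\delta-s)^j/j!$ on $[0,\delta]$.

For $j<r$, integration by parts gives $\int\kappa_j(s-t)X^{j+1}_sds=\int\kappa_{j+1}(s-t)\,dX^{j+1}_s$. Applying this repeatedly to $\Phi(U,t)=-\int\kappa_0(s-t)\,dX^0_s$ yields
\begin{equation}\label{eq:expand}
\Phi(U,t)=\sum_zJ_z(t)-\sum_{j=0}^r\int\kappa_j(s-t)\,dM^j_s-\int\kappa_r(s-t)X_s^{r+1}ds,
\end{equation}
where $z$ ranges over the hubs and the source, and $J_z(t)=-\sum_{j=0}^r\kappa_j(T(z)-t)\Delta_z^j$.

\emph{Step 3: The jumps.} Property (i) is immediate. If the source is ordinary, its term is at most $\sum_{j\geq0}(6dh)^j\le2$ in absolute value. For a hub, $\Delta^0_z=0$, so \eqref{eq:norms} gives $|J_z|\le(\omega_z/d)\sum_{j\ge1}(6dh)^j\le12h\omega_z$. By \eqref{eq:dual}, $-\Delta^1_z$ is the number of neighbors of $z$ in $U$ that are infected after $z$. So in the setting of (iii),
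\[
J_z(t)\ge\frac{x\deg z}2-\frac{\deg z}d\sum_{j\ge2}(3dx)^j\ge x\deg(z)\Big(\frac12-18d\delta\Big)\ge\frac{x\deg z}4 .
\]

\emph{Step 4: The errors.} By \eqref{eq:norms}, the last term of \eqref{eq:expand} is at most $(4dh)^{r+1}|U|$ in absolute value. For the martingales we use Freedman's inequality \cite[Appendix B]{SW}: if $M$ has jumps of size at most $B$ and predictable quadratic variation at most $W$, then
\[
\p\Big(\sup_s|M_s-M_0|\ge y\Big)\le2\exp\Big(-\frac{y^2}{2W+2By/3}\Big).
\]
On a window $[kh,(k+3)h]$ with $k\in\mathbb Z$, this applies to $M^j$ with $B=B_j$ and $W=6dh|U|B_j^2$, by \eqref{eq:norms}. So $M^j$ stays within $B_j(1+\sqrt{dh|U|})\log^{3/2}n$ of its initial value on the window, except with probability $\exp(-\Omega(\log^{3/2}n))$.

All infection times are at most $n^2$, except with probability $n^2e^{-n}$. We may therefore take a union bound over $j\le r$ and polynomially many windows. Each interval $[t-h,t+\delta]$ lies in the interior of a window, and $\sum_j\|\kappa_j\|_{\rm BV}B_j\le7r$. After integration by parts, the martingale terms in \eqref{eq:expand} total at most $7r(1+\sqrt{dh|U|})\log^{3/2}n$. All the errors together are at most $\tau(U)$.
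\end{proof}

We use the lemma through the following test. Suppose we are given sets $(U_v)_{v\in V}$, and $K$ cascades independent of them. Take $r=\lceil\log n\rceil$. We say that $v$ is \emph{confirmed at scale $h$} if $\Phi(U_v,T(v))>\tau(U_v)$ in at least $K/2$ of these cascades.

\begin{lemma}\label{lem:confirm}
Let $K=n^{o(1)}$ and $1/n\le h\le1/(100d)$, with $n(12mdh)^{K/2}\to0$. W.h.p., no ordinary vertex is confirmed, and every hub $v$ with the following properties is confirmed.
\begin{enumerate}
\item[(C1)] $U_v$ contains at least $3/4$ of the neighbors of $v$.
\item[(C2)] $\sqrt{|U_v|}\log^6n\le h\deg v$.
\item[(C3)] In at least $K/2$ cascades, no other hub is infected within time $h$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
W.h.p., the conclusion of Lemma \ref{lem:jump} holds for all the sets in all the cascades. A confirmed ordinary vertex must then be within time $h$ of a hub in $K/2$ cascades. By \eqref{eq:close}, the probability that some ordinary vertex does this is at most $n2^K(3mdh)^{K/2}\to0$.

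For a hub $v$, in each cascade counted by (C3), Lemmas \ref{lem:early} and \ref{lem:jump} give $\Phi\ge h\deg(v)/(8r^2)-\tau(U_v)$. Since $\tau(U_v)=O(\sqrt{|U_v|}\log^3n)$, this exceeds $\tau(U_v)$ by (C2).
\end{proof}

\section{Filtering and testing: The remaining upper bounds}

\subsection{The upper bound in Theorem \ref{thm:crit}}

The estimator has parameters $K,h,r$. Put $\delta=h/(2r^2)$ and $\ell=K/(1000mr^2)$.

\begin{algo}[Filter, then confirm]\label{alg:crit}
Given $2K$ cascades, return the vertices accepted in either step.
\begin{enumerate}
\item If $m\ge2$, accept $v$ when there is a vertex $z\neq v$ with $|T(z)-T(v)|\le h$ in at least $\ell$ cascades.
\item Compute the sets $U_v$ of $\delta$-followers from the first $K$ cascades. Accept $v$ if the last $K$ cascades confirm it at scale $h'=hn^{-4/K}/m$.
\end{enumerate}
\end{algo}

We will choose the parameters so that the following hold.
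\begin{enumerate}
\item[(P1)] $h\le1/(100d)$, $(4dh)^{r+1}\le\delta/20$, and both $K$ and $1/\delta$ are $n^{o(1)}$.
\item[(P2)] $K\delta\ge100\,(K^{-1}\log n+\log(1/h)+\log\log n)$.
\item[(P3)] If $m\ge2$, then $\ell\to\infty$ and $(2\cdot10^4mr^2dh)^\ell\le n^{-3}$.
\end{enumerate}

Lemma \ref{lem:ordinary} does not apply to a hub, so we need another way to bound its number of followers.

\begin{lemma}\label{lem:filter}
Assume (P1) and (P2). Let $v$ be a hub, and let $c_i$ be the expected number of other hubs infected within time $h$ of $v$ in cascade $i$. If $\sum_{i\le K}c_i\le K/(480r^2)$, then
\[
\E|U_v|\le ne^{-K\delta/7}+n^{o(1)}\deg v .
\]
\end{lemma}

\begin{proof}
Consider the deterministic set $A_i=\{u\neq v:\eta_i(u,v)>\delta/10+24hc_i\}$. Almost surely, $\one(\mathrm{hit})-\one(\mathrm{miss})\le\kappa(T(u)-T(v))$. Lemma \ref{lem:jump}, applied to $A_i$ in cascade $i$, therefore gives
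\[
|A_i|(\delta/10+24hc_i)\le\E\,\Phi(A_i,T(v))\le12h\deg v+24hc_i|A_i|+\tau(A_i)+1 .
\]
By (P1), it follows that $\delta|A_i|/20\le12h\deg v+r(1+\sqrt{|A_i|})\log^2n+1$. Hence $|A_i|\le n^{o(1)}\deg v$, and the same bound holds for $\bigcup_iA_i$. Every other $u\neq v$ has $\sum_i\eta_i(u,v)\le K\delta/5$, so Lemma \ref{lem:follow}(b) applies to it.
\end{proof}

\paragraph{Ordinary vertices are rejected.} By \eqref{eq:close} and the Chernoff bound, Step 1 accepts some ordinary vertex with probability at most $n^2(6eKdh/\ell)^\ell$. By (P3) this is at most $1/n$. For Step 2, (P2) gives $K\to\infty$, so $h'=n^{-o(1)}$. Also $n(12mdh')^{K/2}\le1/n$, so Lemma \ref{lem:confirm} applies.

\paragraph{Hubs are accepted.} Suppose that the hypothesis on $\sum c_i$ in Lemma \ref{lem:filter} fails for a hub $v$. Then $m\ge2$, and for some hub $z\ne v$ the expected number of cascades with $|T(z)-T(v)|\le h$ is at least $2\ell$. So Step 1 accepts $v$ w.h.p.

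Otherwise, Markov's inequality, $\deg v\ge\sqrt n$ and (P2) show that w.h.p.
\[
\frac{|U_v|}{(\deg v)^2}\le\log n\left[\Big(\frac{hn^{-1/K}}{\log n}\Big)^{14}+n^{-1/2+o(1)}\right]\le\frac{h'^2}{\log^{12}n}.
\]
This is (C2) at scale $h'$, and (C1) follows from Lemma \ref{lem:follow}(a). If Step 1 did not accept $v$, then (C3) holds because $m\ell\le K/2$. In that case Step 2 accepts $v$ w.h.p.

\paragraph{Choice of parameters.} Let $C$ be large in terms of $m$, and round $K$ up in the table below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Case & $r$ & $h$ & $K/C$\\
\hline
$m=1$ & $\lceil5\log d\rceil$ & $1/(100d)$ & $\sqrt{d\log n}\,\log d+d\log^3d$\\
$m\ge2$, $d\le(\log n)^{1/4}$ & $2$ & $(\log n)^{-1/2}$ & $\log n/\log\log n$\\
$m\ge2$, $d>(\log n)^{1/4}$ & $\lceil5\log d\rceil$ & $1/(10^5mr^2d)$ & $\log n\log^2d+d\log^5d$\\
\hline
\end{tabular}
\end{center}
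In the first and third rows, (P1) follows from $25^r\ge160dr^2$.

In the first row, $K\delta$ has order $C(\sqrt{\log n/d}/\log d+\log d)$. This dominates $K^{-1}\log n$ and $\log(1/h)$. It also dominates $\log\log n$, through its first term if $d\le\sqrt{\log n}$ and through its second otherwise.

In the second row, $dh\le(\log n)^{-1/4}$, which gives (P1) and (P3). Also $K\delta=(\log n)^{1/2-o(1)}$, which gives (P2).

In the third row, $K\delta=\Omega(Cm^{-1}\log d)$ and $\log\log n\le4\log d$, which gives (P2). Also $\ell\ge2\log n$, which gives (P3).

In every row $2K=O(K_*\log^5d)$. \qed

\subsection{The upper bound in Theorem \ref{thm:tree} for $m=1$}

Let $k=\lfloor\frac\alpha4\log_dn\rfloor$ and $K=\lceil20\log n/\log k\rceil$. Both tend to infinity. This time, let $U_v$ be the set of $u\ne v$ with $|T(u)-T(v)|\le1$ in at least half of the first $K$ cascades.

In a tree, $T(u)-T(v)$ is a difference of independent Gamma variables whose shapes add up to the graph distance between $u$ and $v$. If that distance is at least $k$, the difference has density $O(k^{-1/2})$. Then $\p(u\in U_v)\le2^K(O(k^{-1/2}))^{K/2}\le n^{-3}$. So w.h.p.\ the hub $v$, if there is one, has $|U_v|\le d^k\deg v\le(\deg v)^{5/4}$.

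For a neighbor $u$ we have $\p(|T(u)-T(v)|\le1)=1-1/e>1/2$, so (C1) holds w.h.p. With $h=n^{-\alpha/4}\ge(\deg v)^{-1/4}$, (C2) holds as well, and (C3) is vacuous. By Lemma \ref{lem:confirm}, $K$ further cascades confirm exactly the hub. \qed

\subsection{The upper bound in Theorem \ref{thm:super}}

Choose $\epsilon>0$ with $K(2\alpha-1-\epsilon)>1$. Let $h=n^{1-2\alpha+\epsilon}$, and take a constant $r$ with $n(4dh)^{r+1}\le1$. Then $\tau(V)=n^{1-\alpha+\epsilon/2+o(1)}=o(\delta D)$. Call an infection time $t$ an \emph{alarm} if $\Phi(V,t)>\tau(V)$. Return the vertices that are infected within time $mh$ of an alarm in every cascade.

Assume the conclusions of Lemmas \ref{lem:early} and \ref{lem:jump}. Suppose that $z$ is a hub and no hub is infected in $[T(z)-h,T(z))$. At $t=T(z)$, properties (i) and (iii) give $J_z\ge\delta D/4$, and $J_{z'}\ge0$ for every other hub $z'$. So $T(z)$ is an alarm. Every hub is within time $mh$ of such a hub, and is therefore returned.

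Conversely, every alarm is within time $h$ of a hub. By \eqref{eq:close}, some ordinary vertex is returned with probability at most $n(3m(m+1)dh)^K\to0$. \qed

\section{Lower bounds: Proofs of the converse statements}

\subsection{Synchronizers and the hard distribution}

\begin{definition}
A \emph{$\sigma$-synchronizer} is a connected graph $H$ on at most $n/4$ vertices, together with a source, a set $L$ of $N$ \emph{outputs}, and one more vertex called the \emph{anchor}. The outputs and the anchor have degree less than $d$. Moreover, for some function $a$ of the infection times in $H$,
\[
\E\exp(|T(w)-a|/\sigma)\le2\qquad\text{for all }w\in L .
\]
\end{definition}

By Jensen's inequality, any constant can replace $2$ at the cost of a constant factor in $\sigma$. We write $Y_i(w)=T_i(w)-a_i$ for the centered time in cascade $i$.

\begin{lemma}\label{lem:sync}
Let $b=\lfloor d/3\rfloor$ and $\sqrt n\le\nu_0\le n/4$. There is an $O(1/d)$-synchronizer with at most $\nu_0$ vertices, maximum degree $3b$ and $N=\Theta(\nu_0)$, whose outputs have degree $b$.
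\end{lemma}

\begin{proof}
For every large even order there is a cubic graph whose edge expansion is at least an absolute constant \cite{Bol}. Subdivide each edge of such a graph, and attach a pendant vertex to each subdividing vertex. The result $H_1$, on $\nu_1$ vertices, is still an expander. Indeed, let $A_0$ be the set of original vertices in a set $A$. Then $\cut(A)$ is at least the original cut of $A_0$, and $|A|\le7|A_0|+2\cut(A)$. The same holds for the complement of $A$. So $\cut(A)\ge c_0|A|(\nu_1-|A|)/\nu_1$ for an absolute constant $c_0>0$.

Form $H$ by replacing each vertex of $H_1$ with $b$ copies and each edge with a complete bipartite graph. Choose the order so that $\nu=b\nu_1\in[\nu_0/2,\nu_0]$. Suppose that $A\subseteq V(H)$ contains a fraction $x_y$ of the copies of $y$. Let $R\subseteq V(H_1)$ contain each $y$ independently with probability $x_y$, and put $X=\sum_yx_y$. By concavity, $\mathrm{Var}|R|\le X(\nu_1-X)/\nu_1$. Hence
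\[
\cut(A)=b^2\,\E\,\cut(R)\ge\frac{c_0b^2}{\nu_1}\big(X(\nu_1-X)-\mathrm{Var}|R|\big)\ge\gamma\min\{|A|,\nu-|A|\},\qquad\gamma=\frac{c_0b}4 .
\]

Fix any source. Let $t_1<\dots<t_\nu$ be the ordered infection times, and let $a=t_{\lceil\nu/2\rceil}$. Given the past, $t_{j+1}-t_j$ is exponential with rate at least $\gamma j'$, where $j'=\min\{j,\nu-j\}$. So $e^{\gamma(t_{j+1}-t_j)/4}$ has conditional mean at most $e^{1/(3j')}$. Multiplying these bounds gives
\[
\E e^{\gamma|t_k-a|/4}\le\big(e\nu/\min\{k,\nu+1-k\}\big)^{1/3}.
\]
The average over $k$ is $O(1)$, and it equals the average of $\E e^{\gamma|T(w)-a|/4}$ over the vertices $w$. Three eighths of the vertices have degree $b$. By Markov's inequality, this moment is $O(1)$ for half of those. Take them as the outputs and the anchor.
\end{proof}

\paragraph{The hard distribution.} Take a synchronizer $H$ and a set of $N$ \emph{candidate} vertices in it. All cascades start at its source. Given $q\in(0,1)$, build $G$ as follows.
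\begin{enumerate}
\item Choose a uniformly random candidate $v$, and attach $\Poi(2D)$ leaves to it.
\item Independently for each output, attach one leaf to it with probability $q$.
\item Hang the unused vertices from the anchor as a path. Label the vertices outside $H$ uniformly at random.
\end{enumerate}
W.h.p.\ the Poisson variable lies in $[D,3D]$. In that case the construction is possible, $v$ is a hub, and no other vertex has its degree pushed above $d$. Conditioning on this event changes probabilities by $o(1)$, so we ignore it.

The infection times $\bT_H$ in $H$ are independent of $v$. Given $\bT_H$, the vectors of infection times of the leaves are independent. A leaf at $w$ has density $f_w:=f_{\bT(w)}$, where
\[
f_x(t)=\prod_{i=1}^Ke^{-(t_i-x_i)}\one(t_i\ge x_i),\qquad x,t\in\R^K .
\]
The observations can be simulated, without knowing $v$, from $\bT_H$ and the unordered set of leaf vectors. It is therefore enough to bound the probability of guessing $v$ from these.

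\subsection{Reduction to Poisson processes}

Write $\PP(\mu)$ for the law of a Poisson process with intensity $\mu$. The Hellinger affinity of $\PP(\mu)$ and $\PP(\mu')$ is $\exp(-\frac12\int(\sqrt\mu-\sqrt{\mu'})^2)$. From this and the Poisson likelihood ratio we get, for $g,g'\ge0$, the standard facts
\begin{align}
\TV\big(\PP(\mu+g),\PP(\mu+g')\big)^2&\le\int(g-g')^2/\mu,\label{eq:tv}\\
1+\chi^2\big(\PP(\mu+g)\,\|\,\PP(\mu)\big)&=\exp\int g^2/\mu.\label{eq:chi}
\end{align}
The next lemma is a multivariate Poisson approximation of the kind proved by Roos \cite{Roos}. Our proof combines the Charlier--Parseval method \cite{ZH} with complex Gaussians, which are used in a similar way in \cite{HN}.

\begin{lemma}\label{lem:poisson}
Condition on $\bT_H$. Let $L'\subseteq L$ satisfy $\int\max_{w\in L'}f_w\le S$, where $qS\le1/2$. Put $\mu=q\sum_{w\in L'}f_w$. Then $\sum_{w\in L'}\int f_w^2/\mu\le S/q$. Moreover, the process of leaves attached to $L'$ in Step 2 is within total variation distance $\sqrt{qS}$ of $\PP(\mu)$.
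\end{lemma}

\begin{proof}
The first claim follows from $\sum f_w^2\le(\max f_w)\sum f_w$.

The hyperplanes $t_i=T_i(w)$ cut $\R^K$ into finitely many cells. On each cell, every $f_w$ is a multiple of $e^{-\sum t_i}$. It is therefore enough to compare the laws $P$ and $P_0$ of the cell counts under the leaf process and the Poisson process. Let $p_{wc}=q\int_cf_w$ and $\lambda_c=\sum_wp_{wc}$, and discard the cells with $\lambda_c=0$. Using multi-indices, expand
\[
e_z(k)=\prod_c(1+z_c)^{k_c}e^{-\lambda_cz_c}=\sum_jz^jC_j(k).
\]
The Charlier polynomials $C_j$ form an orthogonal basis of $L^2(P_0)$, with squared norms $\lambda^j/j!$. Also $\E_Pe_z=\prod_w(1+y_w)e^{-y_w}$, where $y_w=\sum_cp_{wc}z_c$.

Now let the $z_c$ be independent circular complex Gaussians with $\E|z_c|^2=1/\lambda_c$. The monomials $z^j$ are orthogonal, with squared norms $j!/\lambda^j$. Parseval's identity and the inequality $|(1+y)e^{-y}|^2\le e^{|y|^2}$ give
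\[
1+\chi^2(P\|P_0)=\sum_j(\E_PC_j)^2\frac{j!}{\lambda^j}=\E\prod_w|(1+y_w)e^{-y_w}|^2\le\E\exp\sum_w|y_w|^2 .
\]
After diagonalization, $\sum_w|y_w|^2$ is a nonnegative combination of independent $\Exp(1)$ variables. Its mean is $\sum_{w,c}p_{wc}^2/\lambda_c=q^2\sum_w\int f_w^2/\mu\le qS$. The right side is thus at most $1/(1-qS)\le1+2qS$. Finally, $\TV\le\frac12\sqrt{\chi^2}$.
\end{proof}

The leaves attached to $L\setminus L'$ in Step 2 are noise that does not depend on $v$, so they may be dropped.

\begin{lemma}\label{lem:hide}
Let the candidates be the outputs. Let $S\ge1$ satisfy $D^2S^2=o(N\log N)$. Suppose that w.h.p.\ some $L'\subseteq L$ of size $(1-o(1))N$, determined by $\bT_H$, has $\int\max_{w\in L'}f_w\le S$. Then for a suitable $q$, every estimator succeeds with probability $o(1)$.
\end{lemma}

\begin{proof}
Choose $q=o(1/S)$ with $D^2S/q=o(N\log N)$, and condition on $\bT_H$. By Lemma \ref{lem:poisson}, we may assume that the data have law $Q_v=\PP(\mu+2Df_v)$. By the same lemma, all but $o(N)$ candidates satisfy $4D^2\int f_v^2/\mu\le\frac12\log N$. Let $Q_0=\PP(\mu)$. For these candidates and any guess $\hat v$, \eqref{eq:chi} and Cauchy--Schwarz give $Q_v(\hat v=v)\le N^{1/4}Q_0(\hat v=v)^{1/2}$. Since $\sum_vQ_0(\hat v=v)\le1$, the right side has average at most $N^{-1/4}$.
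\end{proof}

\subsection{Below the threshold: Theorems \ref{thm:sub} and \ref{thm:tree}}

\begin{proposition}\label{prop:sub}
Let $\alpha<1/2$, and take a $\sigma$-synchronizer with $N=n^{1-o(1)}$. The conclusion of Lemma \ref{lem:hide} holds whenever
\[
K\le\frac{(1-2\alpha)^2}{256}\cdot\frac{\log n}{\log(1+\sigma)} .
\]
\end{proposition}

\begin{proof}
Let $\epsilon=(1-2\alpha)/8$, $p=1/\epsilon$ and $\theta=\min\{p,1/\sigma\}$. For $Y=Y_i(w)$,
\[
\E\big[e^{-p(t-Y)}\one(t\ge Y)\big]\le g(t)^p:=
\begin{cases}2^{\theta\sigma}e^{-\theta t}&t\ge0,\\ 2e^{t/\sigma}&t<0.\end{cases}
\]
For $t\ge0$ we bounded the integrand by $e^{-\theta(t-Y)}$ and used Jensen's inequality. For $t<0$ we bounded it by $\one(Y\le t)$. It follows that
\[
\int g\le2^{\theta\sigma/p}p/\theta+2p\sigma\le1+4p\sigma\le(1+\sigma)^{4p}.
\]
Translating by $(a_1,\dots,a_K)$ and using the independence of the cascades, we get
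\[
\E\int\max_{w\in L}f_w\le\int\Big(\sum_{w\in L}\E f_{Y(w)}(t)^p\Big)^{1/p}dt\le N^{1/p}(1+\sigma)^{4pK}\le n^{2\epsilon}.
\]
So Lemma \ref{lem:hide} applies with $L'=L$ and $S=n^{3\epsilon}$, for which $D^2S^2=n^{1-2\epsilon}$.
\end{proof}

The lower bound in Theorem \ref{thm:sub} follows by using Lemma \ref{lem:sync} with $\nu_0=n/4$.

For Theorem \ref{thm:tree}, note that $G$ is a tree whenever $H$ is. If $m\ge2$, let $H$ be a star with $\lfloor n/5\rfloor$ leaves and the source at its center, which is the second hub. With $a=0$ this is a $2$-synchronizer.

If $m=1$, let $H$ be the deepest complete $(d-1)$-ary tree with at most $n/4$ vertices, with the source at its root. It has $n^{1-o(1)}$ leaves and depth $k\le2\log_dn$. The infection time of each leaf is $\mathrm{Gamma}(k)$, so with $a=k$ this is an $O(\sqrt k)$-synchronizer. In both cases Proposition \ref{prop:sub} gives the claimed bound. \qed

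\subsection{One hub at the threshold: Theorem \ref{thm:crit} for $m=1$}\label{sec:critlower}

Let $D=\sqrt n$, and use the synchronizer of Lemma \ref{lem:sync}. Put $s=\sigma\log d$ and $g(t)=\min\{1,e^{s-t},e^{d(s+t)}\}$, so that $\int g=1+2s+1/d$. Checking the ranges $t<-s$, $|t|\le s$ and $t>s$ separately gives
\[
e^{-(t-y)}\one(t\ge y)\le g(t)e^{d(|y|-s)_+}.
\]
Let $Z_w=d\sum_i(|Y_i(w)|-s)_+$, whose mean is at most $2K\sigma$. Set $\beta=C_1K(\log d)/d$ for a large absolute constant $C_1$. For $x\ge1$, the set $L_x=\{w\in L:Z_w\le x\beta\}$ then satisfies
\begin{equation}\label{eq:envelope}
\int\max_{w\in L_x}f_w\le e^{2x\beta},\qquad\p(w\notin L_x)\le1/x\quad\text{for each } w\in L.
\end{equation}

\paragraph{$K\le d/\log d$ does not suffice.} Take $\nu_0=n/4$ and $x=\sqrt{\log\log n}$. Since $\beta=O(1)$, Lemma \ref{lem:hide} applies with $S=(\log n)^{o(1)}$.

\paragraph{$K\le c\sqrt{d\log n}/\log d$ does not suffice.} By the previous case we may assume $d\le\log n$. Then
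\begin{equation}\label{eq:small}
K\beta\le C_1c^2\log n,\qquad K\log\log n\le(2c+o(1))\log n .
\end{equation}
Take $\nu_0=n/(4d)$. At each output $w$, attach a clique formed by $w$ and $b$ new vertices. One of the new vertices, $w^+$, is the candidate. The enlarged graph is still a synchronizer, since outputs now have degree $2b<d$.

The delays $\xi_i(w)=T_i(w^+)-T_i(w)$ are independent of each other and of the times in the expander. They have density at most $d$, as in the proof of Lemma \ref{lem:ordinary}. Their mean is at most the expected time to fill the clique, which is $\sum_{k=1}^b1/(k(b+1-k))=O((\log d)/d)$.

Call $w$ \emph{good} if $Z_w$, $\|Y(w)\|_1$ and $\|\xi(w)\|_1$ are all at most $10\beta$. For large $C_1$, each $w$ is good with probability at least $0.7$. Apply Lemma \ref{lem:poisson} with $L'=L_{10}$, $S=e^{20\beta}$ and $q=1/(S\log n)$. When the hub is $w^+$, we may then take the data to have law $\PP(\mu+2Df_{w^+})$. Note that $\mu$ does not depend on the delays.

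Let $\epsilon=S^{-3}\log^{-5}n$, and obtain $x(w)$ by rounding $\bT(w^+)$ up to the grid $\epsilon\mathbb Z^K$. Since $K\epsilon\le1$,
\[
(f_{w^+}-f_{x(w)})^2(t)\le f_{w^+}(t)^2\Big[4K^2\epsilon^2+\sum_i\one\big(0\le t_i-T_i(w^+)<\epsilon\big)\Big].
\]
For good $w$ we have $f_{w^+}^2\le Sf_w^2$. For fixed $t$, the bracket has mean at most $3Kd\epsilon$ over the delays. Using Lemma \ref{lem:poisson} and $D^2/N=O(d)$, we obtain
\[
\E\,\frac1N\sum_{w\text{ good}}4D^2\int\frac{(f_{w^+}-f_{x(w)})^2}{\mu}\le\frac{12D^2S^2Kd\epsilon}{qN}=O\Big(\frac1{\log n}\Big).
\]
By \eqref{eq:tv}, replacing $f_{w^+}$ with $f_{x(w)}$ for all good $w$ changes the success probability by $o(1)$.

After the replacement, good candidates with the same grid point produce the same law. Given $\bT_H$, their success probabilities therefore sum to at most $1$. The number of grid points of good candidates is at most
\[
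(40\beta/\epsilon+2)^K=\exp\big(O(K\beta+K\log\log n)\big).
\]
By \eqref{eq:small}, this is at most $\sqrt n=o(N)$ when $c$ is small. So the success probability is at most $0.3+o(1)$. The two cases together prove the lower bound for $m=1$. \qed

\subsection{Two hubs at the threshold: Theorem \ref{thm:crit} for $m\ge2$}

The bound $d/\log d$ still applies. It remains to rule out $K\le\log n/(20\log\log n)$.

Let $z$ be the source. Join both $z$ and a vertex $v$ to $R=\lceil\log^3n\rceil$ \emph{relays}. Attach $\Poi(n/2)$ leaves to $z$ and $\Poi(2D)$ leaves to $v$, and hang the unused vertices from $z$ as a path. Label all vertices other than $z$ and the relays uniformly at random. W.h.p.\ this gives a graph in $\cG(n,2,d,D)$ with hubs $z$ and $v$.

Let $X=\bT(v)$, and let $\mathbf y$ collect the infection times of the relays. An estimator must, given $\mathbf y$, pick out $X$ from the unordered set formed by $X$ and the leaf vectors.

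Each $T_i(v)$ is the minimum of $R$ independent $\mathrm{Gamma}(2)$ variables, so $\E\|X\|_1=O(K/\sqrt R)=o(1)$. Given $(X,\mathbf y)$, the leaf vectors have law $\PP(\frac n2f_0+2Df_X)$, where $f_0$ is $f_x$ at $x=0$. Put $n'=n/2+2D$. By \eqref{eq:tv}, the squared distance from this law to $\PP(n'f_0)$ is at most $8(e^{\|X\|_1}-1)$. We may therefore replace the leaves with a process $\Pi\sim\PP(n'f_0)$ that is independent of $(X,\mathbf y)$.

Next we bound the conditional density $\pi$ of $X$ given $\mathbf y$. In one cascade, the joint density of $T(v)=x$ and the relay times $y_1,\dots,y_R$ is
\[
k\,2^{R-k}\exp\Big(-\sum_j(y_j+|x-y_j|)\Big),\qquad k=|\{j:y_j<x\}| .
\]
If no $y_j$ lies in $[x,x+R^{-2}]$, this expression changes by a factor of at most $e$ over that interval. The conditional density at $x$ is then at most $eR^2$. Relays are infected at total rate at most $2R$, so the interval is free of them in all cascades with probability at least $1-2K/R$. Hence w.h.p.
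\[
\pi(X)/f_0(X)\le(eR^2)^Ke^{\|X\|_1}\le\sqrt n .
\]

Let $\hat x$ be any selection rule. The Mecke formula \cite[Theorem 4.1]{LP} states that $\E\sum_{x\in\Pi}\phi(x,\Pi)=\int\E\phi(x,\Pi\cup\{x\})\,n'f_0(x)\,dx$ for $\phi\ge0$. The success probability is therefore at most
\[
o(1)+\sqrt n\int\p\big(\hat x(\mathbf y,\Pi\cup\{x\})=x\big)f_0(x)\,dx
=o(1)+\frac{\sqrt n}{n'}\,\E\sum_{x\in\Pi}\one\big(\hat x(\mathbf y,\Pi)=x\big).
\]
The last sum is at most $1$, so this is $o(1)$. \qed

\subsection{Above the threshold: Theorem \ref{thm:super}}

Let $K\le1/(2\alpha-1)$. Constants below may depend on $K$. Use the enlarged synchronizer of Section \ref{sec:critlower} built for $d=3$, which is admissible for every $d\ge3$. Then $N=\Theta(n)$, and $w^+$ is a pendant vertex at $w$.

By Markov's inequality, with probability at least $1/2$, half of the outputs have $\|Y(w)\|_1=O(1)$. On this event, some unit cube $y-[0,1]^K$ contains $\bT(w)$ for all $w$ in a set $L'$ of size $\Theta(n)$. For such $w$,
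\[
e^{-K}f_y\le f_w\le e^Kf_{y-(1,\dots,1)} .
\]
Apply Lemma \ref{lem:poisson} with $S=e^K$ and $q=e^{-K}/100$. The approximation error is at most $1/10$, and $\mu\ge\Omega(n)f_y$.

Divide $y+[0,1]^K$ into cubes of side $\epsilon=1/\lceil An^{1/K}\rceil$, where $A$ is a large constant. For $x,x'$ in the same small cube,
\[
\int(f_x-f_{x'})^2/f_y\le e^K\int|f_x-f_{x'}|\le2Ke^K\epsilon .
\]
Also $D^2\epsilon/n\le1/A$, by the assumption on $K$. For large $A$, \eqref{eq:tv} now shows that two candidates in the same small cube produce data within total variation distance $3/10$. Their error probabilities sum to at least $0.7$.

Given the times in the expander, the vectors $\bT(w^+)$ with $w\in L'$ are independent. Their densities lie between $e^{-2K}$ and $1$ on $y+[0,1]^K$. So each of the $\Theta(n)$ small cubes contains two of them with probability bounded away from zero. It follows that the error probability of every estimator is bounded away from zero. \qed

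\end{document}
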